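\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sB}{\mathsf B}
\newcommand{\sY}{\mathsf Y}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}

\title[Optimal rates for Bose-Fermi mixtures]{Optimal rates for the effective dynamics of Bose-Fermi mixtures with Coulomb interaction}
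\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
\textit{We study $M$ fermions in a Slater determinant interacting with a condensate of $N$ bosons. For regular potentials, C\'ardenas, Miller and Pavlovi\'c derived a coupled Hartree system from this dynamics, with trace norm rates $M^{-1/2}$ and $N^{-1/2}$. First, we obtain the rates $M^{-1}$ and $N^{-1}$ throughout their scaling window. Second, in their macroscopic regime in three dimensions, we prove the same rates for the attractive and the repulsive Coulomb potential. This holds for all times, without cutoff, and with assumptions on the initial data only. Matching lower bounds show that both rates are optimal. As a consequence, we derive the Coulomb Vlasov-Hartree system from the many-body Schr\"odinger equation.}

\medskip
\noindent\textbf{Keywords.} Bose-Fermi mixtures, mean-field limit, Coulomb interaction, optimal rate.

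\section{Introduction}

We consider $M$ fermions and $N$ bosons in $\R^d$, $d\ge2$, with state space $\mathscr H=L^2_a(\R^{dM})\otimes L^2_s(\R^{dN})$ and Hamiltonian
\begin{equation}\label{H}
H=-\frac{\hbar^2}{2m_F}\sum_{i=1}^M\Delta_{x_i}-\frac{\hbar^2}{2m_B}\sum_{j=1}^N\Delta_{y_j}+\lambda\sum_{i,j}V(x_i-y_j).
\end{equation}
The potential $V$ is real and even. Let $\gamma_F(t)$ and $\gamma_B(t)$ be the one-particle density matrices of $\psi_t=e^{-itH/\hbar}\psi_0$, with traces $M$ and $N$. Our aim is to determine their distance to the solution of the \emph{Hartree-Hartree system}
\begin{equation}\label{HH}
\begin{cases}
i\hbar\partial_t\omega=\big[-\frac{\hbar^2}{2m_F}\Delta+\lambda N\,V*\rho_B,\ \omega\big], &\rho_B=|\vp|^2,\\[1mm]
i\hbar\partial_t\vp=\big(-\frac{\hbar^2}{2m_B}\Delta+\lambda M\,V*\rho_F\big)\vp, &\rho_F(x)=M^{-1}\omega(x,x).
\end{cases}
\end{equation}

\subsection{Background on gases of one species}
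For $N$ bosons, Rodnianski and Schlein \cite{RS} obtained a rate of convergence to the Hartree equation by counting excitations. The optimal rate $N^{-1}$ for Coulomb systems is due to Chen, Lee and Schlein \cite{CLS}.

For $M$ fermions with $\hbar=M^{-1/3}$, Elgart, Erd\H os, Schlein and Yau \cite{EESY} proved the rate $M^{-1}$ against suitable observables, for analytic potentials and short times. Benedikter, Porta and Schlein \cite{BPS} introduced semi-classical commutator bounds, and obtained the trace norm rate $M^{-5/6}$ for regular potentials and all times. Singular potentials are harder in this scaling. The Coulomb result of \cite{PRSS} assumes bounds on the Hartree-Fock solution at positive times, and \cite{ChLS} concerns mixed states. Fermions coupled to a quantized field with an ultraviolet cutoff were treated in \cite{LP}.

\subsection{Bose-Fermi mixtures}
The closest earlier work is that of C\'ardenas, Miller and Pavlovi\'c \cite{CMP}. Assuming $\int\la k\ra^2|\hat V(k)|dk<\infty$, they found a window of parameters in which
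\begin{equation}\label{old}
\|\gamma_F(t)-\omega_t\|_\tr\le C(t)\sqrt M,\qquad \big\|\gamma_B(t)-N|\vp_t\ra\la\vp_t|\big\|_\tr\le C(t)\sqrt N.
\end{equation}
They mention $1/M$ and $1/N$ as the optimal relative rates, without pursuing them. They also identified the regime $M/N=m_B/m_F=\hbar$, in which \eqref{HH} converges to the \emph{Vlasov-Hartree system}
\begin{equation}\label{VH}
\partial_tf+v\cdot\nabla_xf-(\nabla V*|\phi|^2)\cdot\nabla_vf=0,\qquad i\partial_t\phi=-\tfrac12\Delta\phi+(V*\rho_f)\phi,
\end{equation}
where $\rho_f=\int f\,dv$. The Coulomb case of \eqref{VH} has since been studied as a PDE. Cavanagh \cite{Ca1} proved global well-posedness, and modified scattering is the subject of \cite{HX,Ca2}. We are not aware of an earlier derivation of \eqref{HH} or \eqref{VH} in this regime that allows a Coulomb singularity.

We prove the following.
\begin{itemize}
\item[$\square$] Under the hypotheses of \cite{CMP}, the factors $\sqrt M$ and $\sqrt N$ in \eqref{old} can be removed (Theorem \ref{thm1}).
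\item[$\square$] In the macroscopic regime in $d=3$, the same bounds hold for $V=\pm|x|^{-1}$, for all times and with no logarithmic loss (Theorem \ref{thm2}).
\item[$\square$] Neither bound can be improved (Theorem \ref{thm3}).
\item[$\square$] The Coulomb system \eqref{VH} is the limit of the many-body dynamics (Corollary \ref{cor}).
\end{itemize}

\subsection{Organization of the paper}
Section \ref{s:main} states the results. Section \ref{s:prel} sets up the formalism, and Section \ref{s:reg} treats regular potentials. Sections \ref{s:one}--\ref{s:proof} contain the proof for singular potentials. The lower bounds are proved in Section \ref{s:low} and the semi-classical limit in Section \ref{s:ot}. The appendix removes an auxiliary mollification.

\section{Main Results}\label{s:main}

\textit{Notations.} We write $p=-i\hbar\nabla$, $e_k(x)=e^{ik\cdot x}$, $V_y=V(\cdot-y)$ and $\la k\ra=(1+|k|^2)^{1/2}$. The Fourier transform is normalized by $V=\int\hat V(k)e_k\,dk$. The operator, Hilbert-Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_\hs$ and $\|\cdot\|_\tr$, and $\|\cdot\|_r$ is the $L^r$ norm. The two errors are
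\[
\delta_F(t)=\|\gamma_F(t)-\omega_t\|_\tr,\qquad \delta_B(t)=\big\|\gamma_B(t)-N|\vp_t\ra\la\vp_t|\big\|_\tr .
\]
Constants may depend on $d$, $V$ and the constant $C_0$ below, but never on $M,N,\hbar,\lambda,m_F,m_B$.

\subsection{The mean-field approximation for regular potentials}

\begin{assumption}[Initial data]\label{a1}
We have $\psi_0=\psi_F\otimes\vp_0^{\otimes N}$ with $\|\vp_0\|_2=1$, where $\psi_F$ is the Slater determinant of a rank $M$ projection $\omega_0$ such that
\[
\|[x,\omega_0]\|_\tr+m_F^{-1}\|[p,\omega_0]\|_\tr\le C_0M\hbar .
\]
\end{assumption}

Throughout, $(\omega_t,\vp_t)$ solves \eqref{HH} with data $(\omega_0,\vp_0)$.

\begin{theorem}[Regular potentials]\label{thm1}
Suppose that $\int\la k\ra^2|\hat V(k)|dk<\infty$, that Assumption \ref{a1} holds, and that $\lambda N\le m_F$ and $M\hbar^2\ge1$. Put $\kappa=\lambda\sqrt{NM/\hbar}+\lambda M$. Then, for all $t\in\R$,
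\[
\delta_F(t)+\delta_B(t)\le\exp\big(C(1+\kappa)e^{C|t|}\big).
\]
\end{theorem}

The hypotheses of the mean-field theorem in \cite{CMP} imply ours, because there $m_F\ge1$ and $\hbar\ge M^{-1/d}$. The parameter $\kappa$ is the one appearing in their exponent. Hence Theorem \ref{thm1} covers their whole window $\kappa=O(1)$, including the microscopic and the macroscopic regime.

\subsection{The mean-field approximation for Coulomb potentials}
We now take $d=3$ and
\begin{equation}\label{macro}
\lambda=\frac1N,\qquad m_F=1,\qquad m_B=\hbar=\frac MN\le1,\qquad 1\le M\hbar^3\le2 .
\end{equation}
The case $M\hbar^3=1$ is the macroscopic regime of \cite{CMP}.

\begin{assumption}[Singular interactions]\label{a2}
We have $V=V_{\rm low}+|\cdot|^{-1}*\mu$. Here $\mu$ is a finite even real measure, and $V_{\rm low}$ is real and even, with $\hat V_{\rm low}\in L^1$ supported in the unit ball. Moreover,
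\[
\|p^2\omega_0\|+\|\vp_0\|_{H^3}\le C_0 .
\]
\end{assumption}

This class contains the Coulomb and Yukawa potentials and $|x|^{-a}$ for $0<a\le1$, with any real coupling constant. The condition on $\omega_0$ says that the Fermi momentum is bounded.

\begin{theorem}[Coulomb potentials]\label{thm2}
Suppose that \eqref{macro} and Assumptions \ref{a1} and \ref{a2} hold. For every $T>0$ there is a constant $C_T$ such that, for $|t|\le T$,
\[
\frac1M\|\gamma_F(t)-\omega_t\|_\tr\le\frac{C_T}M,\qquad \Big\|\frac1N\gamma_B(t)-|\vp_t\ra\la\vp_t|\Big\|_\tr\le\frac{C_T}N .
\]
\end{theorem}

These rates are attained as soon as the initial force on the condensate is not constant. Let $q_0=1-|\vp_0\ra\la\vp_0|$.

\begin{theorem}[Optimality]\label{thm3}
In the setting of Theorem \ref{thm2}, suppose that
\[
\theta:=\|q_0(\partial_1V*\rho_F(0))\vp_0\|_2\ge\theta_0>0 .
\]
Then there are $c,t_0>0$, depending only on $V,C_0,\theta_0$, such that
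\[
\min\{\delta_F(t),\delta_B(t)\}\ge ct^2\qquad\text{for }\hbar^{1/2}\le t\le t_0 .
\]
\end{theorem}

Taking for $\mu$ a Gaussian shows that the rates in Theorem \ref{thm1} are optimal as well.

\begin{remark}[An example]\label{ex}
Let $\omega_0$ project onto the lowest $n+1$ levels of $p^2+x^2$, so that $M=\binom{n+3}3$. Take $N=\lfloor M^{4/3}\rfloor$ and a fixed Gaussian $\vp_0$. Using ladder operators, one sees that $\|p^2\omega_0\|+\|x\omega_0\|\le C$, and that $[x,\omega_0]$ and $[p,\omega_0]$ have bounded norm and rank $O(n^2)=O(M\hbar)$. By the local Weyl law, $\rho_F(0)$ converges weakly to a compactly supported probability density $\rho$. If $V\ne0$, then $\partial_1V*\rho$ is not constant, so $\theta$ has a positive limit. Thus the hypotheses of Theorem \ref{thm3} hold for large $n$. For commutator bounds in other traps, see \cite{FM,CL}.
\end{remark}

\subsection{The semi-classical limit}
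Let $|z\ra$, $z\in\R^6$, be the Gaussian coherent states at scale $\hbar$, and let $\widetilde W[\gamma](z)=M^{-1}(2\pi\hbar)^{-3}\la z|\gamma|z\ra$ be the Husimi function. We denote by $W_2$ the Wasserstein distance and by $d_{BL}$ the bounded Lipschitz distance.

\begin{corollary}[The Vlasov-Hartree limit]\label{cor}
In the setting of Theorem \ref{thm2}, suppose also that $\|x\omega_0\|\le C_0$. Let $f_0$ be a bounded, compactly supported probability density. Let $(f,\phi)$ solve \eqref{VH} on $[0,T]$ with data $(f_0,\vp_0)$, where $\phi\in C([0,T];H^s)$ for some $s>3/2$ and $f$ is transported by the characteristics. Then, for $0\le t\le T$,
\[
d_{BL}\big(\widetilde W[\gamma_F(t)],f_t\big)+\Big\|\frac{\gamma_B(t)}N-|\phi_t\ra\la\phi_t|\Big\|_\tr\le C\Big(W_2\big(\widetilde W[\omega_0],f_0\big)+\hbar^{1/2}\Big),
\]
where $C$ depends also on $T$ and $(f,\phi)$.
\end{corollary}

For $V=\pm(4\pi|x|)^{-1}$ such a solution exists for every $T$ by \cite[Theorem 1]{Ca1}. We do not claim that the rate $\hbar^{1/2}$ is optimal, and we do not track the growth of $C_T$ in Theorem \ref{thm2}.

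\subsection{Strategy of the proofs}
As in \cite{RS,BPS,CMP}, we begin by bounding the number of excitations. This gives only \eqref{old}. To go further, we apply Duhamel's formula to the vectors obtained by acting on $\psi_t$ with centered observables. We measure these vectors in the norm \eqref{star}, which controls the \emph{trace norm} of their particle-hole component. This improves on the Cauchy-Schwarz bound for the boson-fermion covariance by a factor $\hbar^{1/2}$, and yields the rate $1/M$. The rate $1/N$ requires another factor $\hbar$. It is available because the bosons couple only to position observables, which almost commute at different times.

For Coulomb potentials, the commutator bounds propagate because the fermions move in the regular field of the condensate. However, several frequency integrals diverge logarithmically or linearly. We accept a loss $\hbar^{-\delta}$ in the number estimates and use them only for remainders. In the leading terms, the divergences are removed by the dispersion of the light bosons.

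\section{Fluctuations I: Preliminaries}\label{s:prel}

In this section $\int\la k\ra^2|\hat V|<\infty$, $\lambda N\le m_F$, $M\hbar^2\ge1$, and Assumption \ref{a1} holds. By time reversal, we only consider times in $[0,T]$. Put
\[
g=\lambda/\hbar,\qquad \ep=g\sqrt N,\qquad \sigma=\sqrt{M\hbar}.
\]
Then $\kappa=\ep\sigma+g\sigma^2$ and $\sigma^2\ge\max(\sqrt M,\hbar^{-1})$. We write $c_T$ for quantities of the form $Ce^{CT}$.

\subsection{The one-particle flows}
Let $\Phi_F=V*\rho_F$ and $\Phi_B=V*\rho_B$. Let $U_F(t,s)$ and $U_B(t,s)$ be the propagators of
\[
h_F=\frac{p^2}{2m_F\hbar}+gN\Phi_B,\qquad h_B=\frac{p^2}{2m_B\hbar}+gM\Phi_F .
\]
Once a final time $t$ is fixed, we set $O_s=U_F(s,t)OU_F(t,s)$ for a fermionic one-particle operator $O$, and $A_s=U_B(s,t)AU_B(t,s)$ for a bosonic one. The next lemma is the argument of \cite[Proposition 3.4]{BPS} and \cite[Lemma 4.2]{BPSS}.

\begin{lemma}[Propagation of commutators]\label{l:prop}
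Suppose that $\int|k|^2|\hat\Phi_B|dk\le C$ on $[0,T]$. Then, with $|\cdot|$ denoting either the operator norm or the trace norm,
\[
|[x,O_s]|+m_F^{-1}|[p,O_s]|\le c_T\big(|[x,O]|+m_F^{-1}|[p,O]|\big).
\]
In particular, $\|[x,\omega_t]\|_\tr+m_F^{-1}\|[p,\omega_t]\|_\tr\le c_T\sigma^2$, and
\begin{equation}\label{comm}
\|[e_k,\omega_t]\|_\hs^2\le\|[e_k,\omega_t]\|_\tr\le\min(c_T\sigma^2|k|,2M),\qquad \|[e_k,(e_l)_s]\|\le c_T\frac{\hbar|k||l|}{m_F}.
\end{equation}
\end{lemma}

\begin{proof}
The Heisenberg equations for $x$ and $v=p/m_F$ are $\dot x=v$ and $\dot v=-(\lambda N/m_F)\nabla\Phi_B(x)$. Since $|[e_k,O]|\le|k|\,|[x,O]|$, we have $|[\nabla\Phi_B,O]|\le C|[x,O]|$. Commute the integrated equations with $O$ and iterate. For the last bound in \eqref{comm}, use $[x,e_l]=0$ and $[p,e_l]=\hbar le_l$.
\end{proof}

\subsection{Excitations}
We omit the time label when it is clear. Let $u=1-\omega$ and $q=1-|\vp\ra\la\vp|$. With superscripts labelling the particles, define
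\begin{gather*}
F(O)=\sum_iO^{(i)}-\tr\,O\omega,\qquad B(A)=\sum_jA^{(j)}-N\la\vp,A\vp\ra,\\
\N_F=F(u),\qquad \N_B=B(q),\qquad \N=\N_F+\N_B .
\end{gather*}
Write $\la X\ra_t=\la\psi_t,X\psi_t\ra$. Then $\delta_F=\sup_{\|O\|\le1}|\la F(O)\ra_t|$ and $\delta_B=\sup_{\|A\|\le1}|\la B(A)\ra_t|$.

Under the particle-hole transformation, the sector $\N_F=n$ consists of $n$ particles in $\operatorname{Ran}u$ and $n$ holes. On this sector $F(uOu)$ is a sum of $n$ copies of $uOu$, and $F(\omega O\omega)$ is a sum of $n$ copies of $-(\omega O\omega)^{T}$. The operator $F(uO\omega)$ raises $\N_F$ by one, and $F(\omega Ou)$ lowers it by one. The singular value decomposition and the Cauchy-Schwarz inequality give the usual bounds
\begin{equation}\label{pair}
\|F(\omega Ou)\Psi\|\le\|\omega Ou\|_\hs\|\N_F^{1/2}\Psi\|,\qquad \|F(uO\omega)\Psi\|\le\|uO\omega\|_\hs\|(\N_F+1)^{1/2}\Psi\|.
\end{equation}
Consequently,
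\begin{equation}\label{Fb}
\|F(O)\Psi\|\le2\|[O,\omega]\|_\hs\|(\N_F+1)^{1/2}\Psi\|+2\|O\|\|\N_F\Psi\| .
\end{equation}

Let $a,a^*$ be the bosonic annihilation and creation operators. As in \cite{LNS}, we work at fixed particle number, with
\[
c(\chi)=a(q\chi)=\int\overline{\chi(y)}c_y\,dy,\qquad b_y=N^{-1/2}a^*(\vp)c_y,\qquad b(\chi)=\int\overline{\chi(y)}b_y\,dy .
\]
Since $a(\vp)a^*(\vp)=N-\N_B$ on states of $N-1$ bosons, we have
\begin{equation}\label{bc}
\|b_y\Psi\|^2=\|c_y\Psi\|^2-N^{-1}\|\N_B^{1/2}c_y\Psi\|^2,\qquad \int\|c_y\Psi\|^2dy=\|\N_B^{1/2}\Psi\|^2 .
\end{equation}
By duality, $\|\int c_y^*\Psi_ydy\|^2\le\int\|(\N_B+1)^{1/2}\Psi_y\|^2dy$, and the same holds for $b_y^*$. Moreover,
\[
B(A)=\sqrt N\big(b^*(A\vp)+b(A^*\vp)\big)+\sum_j\big(q(A-\la\vp,A\vp\ra)q\big)^{(j)} .
\]
As $\N_B\le N$, this gives
\begin{equation}\label{Bb}
\|B(A)\Psi\|\le4\sqrt N\|A\|\|(\N_B+1)^{1/2}\Psi\| .
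\end{equation}

\subsection{The Duhamel formula}
Expanding the interaction around the mean fields, we find
\begin{equation}\label{dec}
H/\hbar=E+F(h_F)+B(h_B)+W,\qquad W=g\int\hat V(k)F(e_k)B(e_{-k})\,dk,
\end{equation}
where $\hbar E$ is the conserved energy of \eqref{HH}. Define the vector
\[
\J_tX=e^{itH/\hbar}X\psi_t,
\]
where $X$ is always built from $(\omega_t,\vp_t)$. Thus $\la\psi_0,\J_tX\ra=\la X\ra_t$ and $\la\J_tX,\J_tX'\ra=\la X^*X'\ra_t$. Suppose that $X_s$ is transported by $U_F^{\otimes M}\otimes U_B^{\otimes N}$, as are $F(O_s)$, $B(A_s)$, $b(U_B(s,t)\chi)$ and functions of $\N$. Since $W$ is bounded, \eqref{dec} gives
\begin{equation}\label{duh}
\J_tX_t=X_0\psi_0+i\int_0^t\J_s[W,X_s]\,ds .
\end{equation}
We abbreviate
\[
\sF_t(O)=\J_tF(O),\quad \sF^0_t(O)=\J_0F(O_0),\quad \sY_t(O)=\sF_t(O)-\sF_t^0(O),\quad \sB_t(A)=\J_tB(A).
\]

Our main tool is the following norm on $\mathscr H$:
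\begin{equation}\label{star}
\|\Psi\|_*=\|\Psi\|+\sigma^{-1}\sup_{\|O\|\le1}|\la\sF_0(O),\Psi\ra| .
\end{equation}
From $\la\sF_0(O),\sF_0(O')\ra=\tr(\omega_0O^*u_0O'\omega_0)$ we obtain
\begin{equation}\label{star1}
\|\Psi\|_*\le(1+\hbar^{-1/2})\|\Psi\|,\qquad \|\sF_t^0(O)\|_*\le\sigma\|u_tO\omega_t\|+2\sigma^{-1}\|u_tO\omega_t\|_\tr .
\end{equation}
On the vectors $\J_0b^*(\chi)$ the two norms agree. Finally, splitting $\sF_t=\sF_t^0+\sY_t$ gives
\begin{equation}\label{star2}
|\la\sF_t(O),\Psi\ra|\le\big(\sigma\|O\|+\|\sY_t(O)\|\big)\|\Psi\|_* .
\end{equation}

\subsection{Number estimates}
The next lemma replaces the truncated dynamics of \cite{RS,CMP} by truncated weights, in the spirit of \cite{Pi}. Let $P_n$ project onto $\N=n$, and note that $W$ changes $\N$ by at most two.

\begin{lemma}\label{l:num}
Suppose that on $[0,T]$, for all $n\ge0$ and $j=1,2$,
\begin{equation}\label{numhyp}
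\|P_{n+j}WP_n\|\le r\big[n+1+\sigma^{-1}\min(n+1,M)(n+1)^{1/2}\big].
\end{equation}
Then $\la(\N+1)^\ell\ra_t\le2e^{C_\ell rT}$ for every $\ell\in\mathbb N$.
\end{lemma}

\begin{proof}
For any weight $m$, \eqref{duh} gives
\[
|\partial_t\la m(\N)\ra_t|\le2\sum_{n\ge0}\sum_{j=1,2}|m(n+j)-m(n)|\,\|P_{n+j}WP_n\|\,\|P_{n+j}\psi_t\|\|P_n\psi_t\| .
\]
For $m(n)=\min(n+1,\sigma^2)^\ell$, only $n+1<\sigma^2$ contributes, and there the bracket in \eqref{numhyp} is at most $2(n+1)$. For $m(n)=(n+M^2)^\ell$, we use that the bracket is at most $2(n+M^2)$. In both cases Gr\"onwall's inequality yields $\la m(\N)\ra_t\le m(0)e^{C_\ell rT}$.

The first weight controls $(\N+1)^\ell$ on $\{\N+1\le\sigma^2\}$. With exponent $8\ell$, and because $\sigma^4\ge M$, it also shows that the complement has probability at most $M^{-4\ell}e^{C_\ell rT}$. The second weight gives $\la(\N+1)^{2\ell}\ra_t\le M^{4\ell}e^{C_\ell rT}$. We conclude by the Cauchy-Schwarz inequality.
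\end{proof}

\section{Fluctuations II: Proof of Theorem \ref{thm1}}\label{s:reg}

We write $K_T$ for quantities of the form $\exp(C(1+\kappa)e^{CT})$. By \eqref{comm}, \eqref{Fb} and \eqref{Bb}, condition \eqref{numhyp} holds with $r=c_T\kappa$. Hence each moment of $\N$ is bounded by $K_T$, and
\begin{equation}\label{basic}
\|\sB_t(A)\|\le K_T\sqrt N\|A\|,\qquad \|F(O)B(A)\psi_t\|\le K_T\sqrt N\|A\|\big(\|O\|+\|[O,\omega_t]\|_\hs\big).
\end{equation}
Formula \eqref{duh} reads
\begin{align}
\sY_t(O)&=ig\int_0^t\!\!\int\hat V(k)\Big\{\tr\big(O_s[\omega_s,e_k]\big)\sB_s(e_{-k})+\J_sF([e_k,O_s])B(e_{-k})\Big\}dk\,ds,\label{D1}\\
\sB_t(A)&=\sB_0(A_0)+ig\int_0^t\!\!\int\hat V(k)\Big\{N\la\vp_s,[e_{-k},A_s]\vp_s\ra\sF_s(e_k)\notag\\
&\hspace{58mm}+\J_sF(e_k)B([e_{-k},A_s])\Big\}dk\,ds.\label{D2}
\end{align}

\textit{Step 1. The Hilbert norm.} By \eqref{comm}, \eqref{basic} and \eqref{D1},
\begin{equation}\label{Yreg}
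\|\sY_t(O)\|\le K_T\ep(\sigma^2+\sqrt M)\|O\|\le K_T\sigma\|O\| .
\end{equation}

\textit{Step 2. The covariance.} Put
\[
z_1(t)=\sup_l\frac{\|\sF_t(e_l)\|_*}{\sigma\la l\ra},\qquad z_2(t)=\sup_k\frac{\|\sB_t(e_k)\|_*}{\sqrt N}.
\]
By \eqref{star1} and \eqref{comm}, $\|\sF^0_t(e_l)\|_*\le c_T\sigma\la l\ra$. Also $\|\sB_0(A)\|_*\le\sqrt N\|A\|$. The Jacobi identity gives
\[
\|[[e_k,(e_l)_s],\omega_s]\|_\hs\le2\|[e_k,\omega_s]\|_\hs+2\|[e_l,\omega_t]\|_\hs\le c_T\sigma\la k\ra\la l\ra .
\]
Since $\|\cdot\|_*\le2\sigma\|\cdot\|$, the last term of \eqref{D1} contributes at most $K_T\ep\sigma$ to $z_1$. Likewise, the last term of \eqref{D2} contributes at most $K_Tg\sigma^2$ to $z_2$. Therefore
\[
z_1(t)\le K_T+c_T\ep\sigma\int_0^tz_2,\qquad z_2(t)\le K_T+c_T\ep\sigma\int_0^tz_1,
\]
and so $z_1+z_2\le K_T$. Combining this with \eqref{star2} and \eqref{Yreg}, we obtain for every bounded $O$
\begin{equation}\label{cov}
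g|\la F(O)B(e_k)\ra_t|=g|\la\sF_t(O^*),\sB_t(e_k)\ra|\le K_T\|O\| .
\end{equation}

\textit{Step 3. Conclusion.} We pair \eqref{D1} and \eqref{D2} with $\psi_0$. Let $\alpha(t)=gN\sup_l\la l\ra^{-1}|\la F(e_l)\ra_t|$. From \eqref{D2} and \eqref{basic},
\[
\delta_B(t)\le K_T+c_T\int_0^t\alpha .
\]
From \eqref{D1} with $O=e_l$, together with \eqref{cov} and \eqref{comm},
\[
\alpha(t)\le c_T\kappa^2\int_0^t\delta_B+K_T\frac{\lambda N}{m_F}.
\]
Gr\"onwall's inequality for $\alpha+(1+\kappa)\delta_B$ gives $\delta_B\le K_T$. Finally, \eqref{D1} and \eqref{cov} for general $O$ give $\delta_F(t)\le c_Tg\sigma^2\int_0^t\delta_B+K_T\le K_T$. \qed

\section{Coulomb Potentials I: One-Particle Estimates}\label{s:one}

From now on the hypotheses of Theorem \ref{thm2} are in force. Thus
\[
g=M^{-1}\simeq\hbar^3,\qquad \ep=\sigma^{-1}\simeq\hbar,\qquad N\simeq\hbar^{-4},\qquad h_B=-\tfrac12\Delta+\Phi_F .
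\]
In Sections \ref{s:one}--\ref{s:low} we replace $\hat V(k)$ by $\hat V(k)e^{-|k|^2/n}$, without changing the notation. Then Section \ref{s:prel} applies, and all Fourier integrals converge absolutely. Our constants depend only on $T$, $C_0$ and upper bounds for $\|\hat V_{\rm low}\|_1$ and $|\mu|(\R^3)$. They are therefore uniform in $n$, and we let $n\to\infty$ in Appendix \ref{app}.

We write $X\ls Y$ for $X\le CY$. We write $X\prec Y$ if $X\le C_\delta\hbar^{-\delta}Y$ for every $\delta>0$. Put
\[
\nu_a(k)=\la k\ra^a\big(\la k\ra^{-2}+|\hat V(k)|\mathbf 1_{|k|\le1}\big).
\]
Then $|\hat V|\ls\nu_0$, and $\nu_a$ is integrable on the unit ball. For dyadic $K\ge2$, let $\Pi_K$ be the Fourier projection onto $K/2<|\zeta|\le K$, and let $\Pi_1$ project onto $|\zeta|\le1$. Mixed norms $L^rL^{r'}$ refer to $[0,T]\times\R^3$, and
\[
\|\phi\|_{X^r}=\|\phi\|_{L^\infty H^r}+\|(i\partial_t+\tfrac12\Delta)\phi\|_{L^1H^r}.
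\]

By the inequalities of Hardy and Minkowski, also for $\chi$ with values in a Hilbert space,
\begin{equation}\label{hardy}
\sup_x\|V_x\chi\|_2\ls\|\chi\|_{H^1},\qquad \|\nabla V*|\chi|^2\|_\infty\ls\|\chi\|_{H^1}^2 .
\end{equation}
If $\|a\|_{L^1\cap L^2}\le1$, then $V*a$ is bounded in $W^{2,\infty}+H^2$. Hence, for $r=0,1,2$,
\begin{equation}\label{mult}
\|(V*a)\chi\|_{H^r}\ls\|\chi\|_{H^r},\qquad \|(\nabla V*a)\chi\|_{H^1}\ls\|\chi\|_{H^2}.
\end{equation}
Also $\|\la k\ra^{1/4}\widehat{V*a}\|_1\ls1$, by the Cauchy-Schwarz inequality.

\subsection{Regularity of the Hartree-Hartree flow}

\begin{lemma}\label{l:mf}
On $[0,T]$ we have
\[
\|\vp\|_{X^2}+\|\partial_t\vp\|_{L^\infty H^1}+\|\la p\ra^2\omega\|+\|\rho_F\|_\infty\ls1,\qquad \sup_y\|V_y\omega\|_\hs\ls\sqrt M .
\]
The propagator $U_B$ is bounded on $H^1$ and $H^2$. For $\chi$ with values in any Hilbert space,
\begin{equation}\label{str}
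\|U_B(\cdot,t)\chi\|_{X^0}+\|U_B(\cdot,t)\chi\|_{L^2L^6}\ls\|\chi\|_2 .
\end{equation}
Finally, the hypothesis of Lemma \ref{l:prop} holds.
\end{lemma}

\begin{proof}
The energy $E/N=\frac1{2M}\tr\,p^2\omega+\frac12\|\nabla\vp\|_2^2+\int\Phi_B\rho_F$ is conserved, and $\|\Phi_B\|_\infty\ls\|\vp\|_{H^1}$. Hence $\|\vp\|_{H^1}\ls1$. It follows that $\|\nabla\Phi_B\|_\infty\ls1$ and that $\Delta\Phi_B$ is bounded in $L^3+L^\infty$.

Let $\phi_t=U_F(t,0)\phi_0$, with $\phi_0$ a unit vector in $\operatorname{Ran}\omega_0$. Then $\partial_t\|p\phi_t\|_2\ls1$ and, by Sobolev's inequality,
\[
\partial_t\|p^2\phi_t\|_2\le2\|\nabla\Phi_B\cdot p\phi_t\|_2+\hbar\|(\Delta\Phi_B)\phi_t\|_2\ls1+\|p\phi_t\|_2 .
\]
So $\|\la p\ra^2\omega\|\ls1$, which means $\omega\le C\la p\ra^{-4}$. Comparing densities gives $\rho_F\ls(M\hbar^3)^{-1}\le1$. Since $V\in L^2+L^\infty$, we get $\|V_y\omega\|_\hs^2=M\int V_y^2\rho_F\ls M$.

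By \eqref{mult}, $\Phi_F$ is a bounded multiplier on $H^r$ for $r=0,1,2$. This gives the Sobolev bounds on $U_B$ and $\|\vp\|_{X^2}\ls1$. Duhamel's formula and the Strichartz estimate $\|e^{it\Delta/2}\chi\|_{L^2L^6}\ls\|\chi\|_2$ of \cite{KT} give \eqref{str}. The vector-valued version follows from Minkowski's inequality.

Let $\phi_i$ be the orbitals of $\omega$. The current $j=M^{-1}\sum_i\operatorname{Re}\bar\phi_ip\phi_i$ is bounded in $L^1\cap L^2$, because $|j|^2\le\rho_FM^{-1}\sum_i|p\phi_i|^2$. We have
\[
(i\partial_t-h_B)\partial_t\vp=-(\nabla V*j)\vp .
\]
The right side is bounded in $H^1$ by \eqref{mult}, and so is $\partial_t\vp(0)$. Hence $\|\partial_t\vp\|_{H^1}\ls1$. Lastly, $\hat\rho_B$ is bounded in $L^1\cap L^\infty$, so $\int|k|^2|\hat\Phi_B|\ls\int\nu_2|\hat\rho_B|\ls1$.
\end{proof}

The next bound is an operator Lipschitz estimate; see \cite{PRSS,LS} for related commutator inequalities.

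\begin{lemma}\label{l:ol}
If $h=V*a$, then $\|h\|_{W^{1,\infty}}+\sigma^{-2}\|[h,\omega_t]\|_\tr\ls\|a\|_{L^1\cap L^4}$.
\end{lemma}

\begin{proof}
The first term is bounded by H\"older's inequality. In the second, $V_{\rm low}$ is handled by \eqref{comm} and $\mu$ can be absorbed into $a$. So let $V=|\cdot|^{-1}$ and $\|a\|_{L^1\cap L^4}=1$. With $r=|x-y|$ and $r'=|x'-y|$,
\[
\frac1r-\frac1{r'}=-(x-x')\cdot\int_0^\infty\Big(\frac{x-y}r\,\frac1{r'}+\frac1r\,\frac{x'-y}{r'}\Big)e^{-\tau r}e^{-\tau r'}d\tau .
\]
Multiplying a kernel by $\int A(x,y)A'(x',y)dy$ increases its trace norm by at most the factor $\sup_x\|A(x,\cdot)\|_2\sup_x\|A'(x,\cdot)\|_2$, as one checks on rank one operators. Hence
\[
\|[h,\omega]\|_\tr\ls\|[x,\omega]\|_\tr\int_0^\infty\Big(\sup_x\int|a|e^{-2\tau r}dy\Big)^{1/2}\Big(\sup_x\int|a|\frac{e^{-2\tau r}}{r^2}dy\Big)^{1/2}d\tau .
\]
By H\"older's inequality, the two suprema are $O(\la\tau\ra^{-9/4})$ and $O(\la\tau\ra^{-1/4})$. So the integrand is $O(\la\tau\ra^{-5/4})$.
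\end{proof}

\subsection{Dispersion of the bosons}
We need a version of Bourgain's bilinear estimate \cite{Bo}.

\begin{lemma}\label{l:bil}
If one of $\phi,\chi$ is scalar and the other takes values in a Hilbert space, then
\[
\big\||\nabla|^{1/2}(\bar\phi\chi)\big\|_{L^2L^2}\ls\|\phi\|_{X^2}\|\chi\|_{X^0}.
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to treat free solutions. Taking components, we may assume that both are scalar. The Fourier transform of $\bar\phi_s\chi_s$ at $l$ is
\[
\int\overline{\hat\phi_0(\zeta)}\hat\chi_0(\zeta+l)e^{-is(|l|^2/2+l\cdot\zeta)}d\zeta .
\]
Apply Plancherel's theorem in $s$, and the Cauchy-Schwarz inequality in the components of $\zeta$ orthogonal to $l$. The squared $L^2_s$ norm is then at most $C|l|^{-1}\int\la\zeta\ra^4|\hat\phi_0(\zeta)|^2|\hat\chi_0(\zeta+l)|^2d\zeta$. Multiply by $|l|$ and integrate.
\end{proof}

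\begin{lemma}[Overlap estimates]\label{l:ov}
Fix $t$. Let $\chi_{k,s}=U_B(s,t)e_k\vp_t$ and $D=(1-\frac12\Delta)^{-1}$. Then
\begin{align}
\iint\nu_1(k)\nu_1(l)\Big(|\la e_l\phi,D\chi_{k,s}\ra|+|\la e_l\phi,D\Phi_F(s)\chi_{k,s}\ra|\Big)dk\,dl&\ls\|\phi\|_{H^1},\label{ov1}\\
\int_0^T\!\!\iint\nu_1(k)\Big(\nu_{1/20}(l)|\la e_l\vp_s,\chi_{k,s}\ra|+\nu_2(l)|\la e_l\vp_s,D\chi_{k,s}\ra|\Big)dk\,dl\,ds&\ls1.\label{ov2}
\end{align}
\end{lemma}

\begin{proof}
Let $m_0=\int_0^T|\hat\Phi_F|ds$. The Dyson series of $U_B$ bounds $|\hat\chi_{k,s}|$ by the translate by $k$ of $\sum_j\frac1{j!}m_0^{*j}*|\hat\vp_t|$. So there is a function $m\ge0$, depending on $s$ and $t$, with
\[
|\hat\chi_{k,s}(\zeta)|+|\widehat{\Phi_F\chi_{k,s}}(\zeta)|\le m(\zeta-k),\qquad \|\la\cdot\ra^{1/4}m\|_1+\|m\|_2\ls1 .
\]
The function $|\hat\vp_s|$ satisfies the same norm bounds as $m$.

\textit{Proof of \eqref{ov1}.} The left side is at most $C\int(\nu_1*|\hat\phi|)\la\zeta\ra^{-2}(\nu_1*m)\,d\zeta$. We have $\nu_1\in L^1+L^{10/3}$ and $\|\hat\phi\|_{L^2\cap L^{5/4}}\ls\|\phi\|_{H^1}$. By Young's inequality, the first factor lies in $L^2+L^{10}$ and the last in $L^2+L^{10/3}$. Since $\la\zeta\ra^{-2}\in L^{5/3}\cap L^\infty$, H\"older's inequality applies.

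\textit{Proof of \eqref{ov2}.} We treat $\nu_a(l)|\la e_l\vp_s,D^j\chi_{k,s}\ra|$ for $(a,j)=(\frac1{20},0)$ and $(2,1)$. In both cases $a-2j\le\frac1{20}$. The scalar product is bounded by a function of $k-l$ in $L^1\cap L^\infty$. This settles the regions $|k|\le1$ and $|l|\le1$. Elsewhere the weight is $\la k\ra^{-1}\la l\ra^{a-2}$. We insert $\sum_K\Pi_K$ and put
\[
Q_K=|\la e_l\vp_s,\Pi_KD^j\chi_{k,s}\ra|,\qquad \Omega_K=\big\{K/4\le|k|,|l|\le2K,\ |k-l|\le K^{1/4}\big\}.
\]

For fixed $k$, Lemma \ref{l:bil} gives $\iint|l|Q_K^2\,dl\,ds\ls K^{-4j}$. By the Cauchy-Schwarz inequality in $(s,l)$, the region $\Omega_K$ contributes at most
\[
CK^3\cdot K^{a-3}\cdot K^{3/8}K^{-1/2-2j}\le CK^{1/20-1/8}.
\]

Outside $\Omega_K$ we use $Q_K\ls K^{-2j}\int|\hat\vp_s(\zeta-l)|m(\zeta-k)d\zeta$, where $\zeta$ ranges over the support of $\Pi_K$. The variables $z=\zeta-l$ and $z'=\zeta-k$ then satisfy $|z|+|z'|\ge K^{1/4}/4$. The integral of $|\hat\vp_s(z)|m(z')$ over this set is $O(K^{-1/16})$. Moreover, uniformly in $z,z'$,
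\[
\int_{|\zeta|\le K}\la\zeta-z'\ra^{-1}\la\zeta-z\ra^{a-2}d\zeta\le2\int_{|\zeta|\le K}\la\zeta\ra^{a-3}d\zeta\ls K^a .
\]
So the complement of $\Omega_K$ contributes $O(K^{1/20-1/16})$. Both contributions are summable over dyadic $K$.
\end{proof}

\section{Coulomb Potentials II: The Fluctuation Dynamics}\label{s:fl}

Put $\tilde V_y=V_y-\Phi_B$. In position space the operator $W$ reads
\begin{equation}\label{W}
W=\ep\int F(V_y)\big(\vp(y)b_y^*+\overline{\vp(y)}b_y\big)dy+g\int c_y^*F(\tilde V_y)c_y\,dy .
\end{equation}

\subsection{Operator estimates}
For a family $S=(S_y)_{y\in\R^3}$ of one-particle operators, define
\[
|S|_2^2=\int\|[S_y,\omega]\|_\hs^2dy,\qquad |S|_\infty^2=\Big\|\int(S_y^*S_y+S_yS_y^*)dy\Big\| .
\]
Use \eqref{pair} for the off-diagonal blocks, and the triangle inequality over particles and holes for the diagonal ones. This gives
\begin{equation}\label{fam}
\Big(\int\|F(S_y)\Psi\|^2dy\Big)^{1/2}\ls|S|_2\|(\N_F+1)^{1/2}\Psi\|+|S|_\infty\|\N_F\Psi\| .
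\end{equation}
By \eqref{bc} and duality, each of the operators $\int F(S_y)X_ydy$, with $X_y\in\{b_y,b_y^*,c_y,c_y^*\}$, has norm at most
\begin{equation}\label{fam2}
C|S|_2(n+1)+C|S|_\infty\min(n+1,M)(n+1)^{1/2}
\end{equation}
on the sector $\N=n$. We use three families:
\begin{align}
S_y&=\vp(y)V_y: & |S|_\infty&\ls1, & |S|_2&\ls\sigma\sqrt{\log(e/\hbar)},\label{S1}\\
S_y&=\vp(y)[V_y,O]: & |S|_\infty&\ls\|O\|, & |S|_2&\prec\sigma\|O\|+\|[O,\omega]\|_\hs,\label{S2}\\
S_y&=\chi(y)\tilde V_y: & |S|_\infty&\ls\|\chi\|_{H^1}, & |S|_2&\ls\sqrt M\|\chi\|_2.\label{S3}
\end{align}
The bounds on $|S|_\infty$ follow from \eqref{hardy}. In \eqref{S1}, the frequencies $|k|\le1$ of $V$ contribute $O(\sigma)$ to $|S|_2$ by \eqref{comm}. By Plancherel's theorem in $y$, the square of the remaining part is at most
\[
C\|\vp\|_\infty^2\int_{|k|>1}|k|^{-4}\sigma^2\min(|k|,\hbar^{-1})\,dk\ls\sigma^2\log(e/\hbar).
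\]
For \eqref{S2}, write $[[V_y,O],\omega]=[[V_y,\omega],O]+[V_y,[O,\omega]]$ and use \eqref{S1} and \eqref{hardy}. The last bound in \eqref{S3} follows from Lemma \ref{l:mf}.

We also need an estimate for vectors that depend on $y$. If $S_y=\tilde V_yO$ or $S_y=O\tilde V_y$, then
\begin{equation}\label{fam3}
\|F(S_y)\Psi_y\|_{L^2_y}\ls\sqrt M\|O\|\|(\N_F+1)\Psi_y\|_{L^2_y}+\big(\|O\|+\|[O,\omega]\|_\hs\big)\|(\N_F+1)\Psi_y\|_{H^1_y}.
\end{equation}
For the block $uS_yu$, apply \eqref{hardy} in the variable $y$ to each excited particle, noting that $O$ and $u$ commute with $\nabla_y$. The other three blocks are controlled by $\|S_y\omega\|_\hs+\|\omega S_y\|_\hs$. After commuting $\omega$ through $O$, this is at most
\[
C\sqrt M\|O\|+\|\tilde V_y[O,\omega]\|_\hs+\|[O,\omega]\tilde V_y\|_\hs .
\]
The square of each of the last two terms has the form $\int|\tilde V_y(x)|^2\varrho(x)dx$, with $\varrho\ge0$ and $\int\varrho=\|[O,\omega]\|_\hs^2$. Another use of \eqref{hardy} in $y$ proves \eqref{fam3}.

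\subsection{Number and kinetic energy estimates}
Let
\[
\K=\sum_j\big(q(1-\Delta)q\big)^{(j)},\qquad \Lambda=1+\sup_{t\le T}\la\K\ra_t^{1/2}.
\]
The operator $\K$ commutes with $\N$, and $\|c_y\Psi\|_{H^1_y}^2=\la\Psi,\K\Psi\ra$.

\begin{lemma}\label{l:apriori}
We have $\Lambda\ls\hbar^{-2}$. For every $\ell$, $\la(\N+1)^\ell\ra_t\prec1$ and $\la(\N+1)^\ell\K\ra_t\prec\Lambda^2$.
\end{lemma}

\begin{proof}
By \eqref{fam2} and \eqref{S1}, the first term of \eqref{W} satisfies \eqref{numhyp} with $r=C\sqrt{\log(e/\hbar)}$. In the second term only $F(u\tilde V_y\omega)$ raises $\N$. Its norm is $O(M)=O(g^{-1})$ by \eqref{pair}, so this term contributes $O(n)$. Lemma \ref{l:num} gives
\[
\la(\N+1)^\ell\ra_t\le2\exp\big(C_\ell\sqrt{\log(e/\hbar)}\big)\prec1 .
\]

Let $H_0$ be the kinetic part of $H/\hbar$. Applying \eqref{hardy} in each $y_j$ gives
\[
\|(H/\hbar-H_0)\Psi\|\ls\sqrt N\|(N+H_0)^{1/2}\Psi\| .
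\]
Also $\|H_0\psi_0\|\ls N$. Conservation of $\|H\psi_t\|$ therefore yields $\|H_0\psi_t\|\ls N$. Since $q$ is bounded on $H^1$ and $H^2$, we obtain $\la\K\ra_t\ls N$ and $\|\K\psi_t\|\ls N^2$. Finally,
\[
\la(\N+1)^\ell\K\ra_t\le\hbar^{-\ell\delta}\Lambda^2+\|\K\psi_t\|\,\|(\N+1)^\ell\mathbf 1_{\N+1>\hbar^{-\delta}}\psi_t\| .
\]
By the moment bounds, the last factor is smaller than any power of $\hbar$.
\end{proof}

\subsection{Commutators with the generator}
For bounded $O$, define
\[
w_O(y)=\tr([V_y,O]\omega)=(V*\varrho_O)(y),
\]
where $\varrho_O$ is the density of $[O,\omega]$. We have $\|\varrho_O\|_1\le\|[O,\omega]\|_\tr$. Since $\rho_F\ls1$, the Cauchy-Schwarz inequality in the sum over orbitals gives $\|\varrho_O\|_{L^1\cap L^2}\ls M\|O\|$. Thus \eqref{hardy} and \eqref{mult} imply
\begin{equation}\label{w}
\|w_O\|_\infty+\|w_O\vp\|_{H^1}\ls M\|O\|,\qquad \|w_O\vp\|_2\ls\|[O,\omega]\|_\tr\ls\sqrt M\|[O,\omega]\|_\hs,
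\end{equation}
and the same holds for $\bar w_O$. From \eqref{W} we get $[W,F(O)]=\sum_{j=1}^4\cL_j(O)$, where
\begin{align*}
\cL_1(O)&=\ep\big(b^*(w_O\vp)+b(\bar w_O\vp)\big), &
\cL_2(O)&=\ep\int F([V_y,O])\big(\vp(y)b_y^*+\overline{\vp(y)}b_y\big)dy,\\
\cL_3(O)&=g\int\big(w_O(y)-\la\vp,w_O\vp\ra\big)c_y^*c_y\,dy, &
\cL_4(O)&=g\int c_y^*F([\tilde V_y,O])c_y\,dy .
\end{align*}
Lemma \ref{l:apriori} and \eqref{fam2}--\eqref{w} give
\begin{align}
\|\cL_4(O)\psi_t\|&\prec\hbar^{3/2}\|O\|+\hbar^3\Lambda\big(\|O\|+\|[O,\omega]\|_\hs\big),\label{L4}\\
\|\cL_j(O)\psi_t\|&\prec\|O\|+\hbar\|[O,\omega]\|_\hs,\qquad j=2,3,4.\label{L234}
\end{align}
In the same way, using \eqref{S1} and \eqref{fam3} with $O=1$, we find
\begin{equation}\label{Wb}
\|W\psi_t\|\prec1 .
\end{equation}

For the bosons, write $W=g\int F(V_y)a_y^*a_ydy-gNF(\Phi_B)$. Commute this with $a^*(\vp)a(\chi)$ for $\chi\perp\vp$, and insert $a_y=\vp(y)a(\vp)+c_y$. The result is
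\begin{equation}\label{Wbcomm}
[W,b(\chi)]=-\ep F\big(V*(\bar\chi\vp)\big)+\cR(\chi),\qquad \cR(\chi)=\int\overline{\chi(y)}\cR_y\,dy,
\end{equation}
where $\cR_y=-gF(\tilde V_y)b_y+\cR_y'$ and
\[
\cR_y'=\frac g{\sqrt N}\Big(\vp(y)F(V_y)\N_B+\int\vp(z)F(V_z)c_z^*\,dz\;c_y\Big).
\]
Since $g\sigma/\sqrt N\simeq\hbar^4$, the bounds \eqref{fam}--\eqref{S1} give $\|\cR'_y\psi_t\|_{L^2_y}\prec\hbar^4$ and $\|\cR'(\chi)^*\psi_t\|\prec\hbar^4\|\chi\|_2$. For the first part of $\cR_y$ we use \eqref{S3} and \eqref{fam3}. Altogether,
\begin{equation}\label{R}
\|\cR(\chi)\psi_t\|+\|\cR(\chi)^*\psi_t\|\prec\hbar^{3/2}\|\chi\|_2+\hbar^3\|\chi\|_{H^1},\qquad \|\cR_y\psi_t\|_{L^2_y}\prec\hbar^{3/2}+\hbar^3\Lambda .
\end{equation}

\subsection{The linear response}
Given $t$ and $\chi$, let $\chi_s=U_B(s,t)q_t\chi$ and $h_s=V*(\bar\chi_s\vp_s)$. Define
\[
\xi_t^-(\chi)=-i\ep\int_0^t\sF_s(h_s)\,ds,\qquad \xi_t^+(\chi)=i\ep\int_0^t\sF_s(\bar h_s)\,ds .
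\]
By \eqref{duh} and \eqref{Wbcomm},
\begin{equation}\label{bduh}
\begin{aligned}
\J_tb(\chi)&=\xi_t^-(\chi)+i\int_0^t\J_s\cR(\chi_s)\,ds,\\
\J_tb^*(\chi)&=\J_0b^*(\chi_0)+\xi_t^+(\chi)-i\int_0^t\J_s\cR(\chi_s)^*ds .
\end{aligned}
\end{equation}
The following proposition replaces Steps 1 and 2 of Section \ref{s:reg}. It has no loss in $\hbar$.

\begin{proposition}\label{p:resp}
For $t\le T$,
\[
z(t):=\sum_\pm\int\nu_1(k)\|\xi_t^\pm(e_k\vp_t)\|_*\,dk\ls1,\qquad \|\sY_t(O)\|\ls\sigma(t^{1/2}+\hbar^{1/4})\|O\| .
\]
\end{proposition}

\begin{proof}
\textit{Step 1. The fermions in terms of $z$.} Write $w_s$ for $w_{O_s}$ at time $s$. Inserting \eqref{bduh} into \eqref{duh} gives
\[
\sY_t(O)=i\ep\J_0b^*\Big(\int_0^tU_B(0,s)w_s\vp_s\,ds\Big)+i\ep\int_0^t\big(\xi_s^+(w_s\vp_s)+\xi_s^-(\bar w_s\vp_s)\big)ds+\mathsf E_t(O).
\]
By \eqref{w}, \eqref{L234} and \eqref{R}, the error satisfies
\begin{equation}\label{E}
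\|\mathsf E_t(O)\|\prec\|O\|+\hbar\|[O,\omega_t]\|_\hs\ls\hbar^{-1/2}\|O\| .
\end{equation}

We bound the first term by duality. Let $\phi_s=U_B(s,0)\phi_0$ with $\|\phi_0\|_2=1$. By Lemma \ref{l:ol},
\[
|\la\phi_s,w_s\vp_s\ra|=\big|\tr\big(O_s[\omega_s,V*(\bar\phi_s\vp_s)]\big)\big|\ls\sigma^2\|O\|(1+\|\phi_s\|_4).
\]
By \eqref{str}, the integral over $[0,t]$ is $O(\sigma^2t^{1/2}\|O\|)$. In the second term we expand $w_s=\int\hat V(k)\tr(O_s[\omega_s,e_k])e_{-k}\,dk$ and use \eqref{comm}. We obtain
\begin{equation}\label{YE}
\|\sY_t(O)-\mathsf E_t(O)\|_*\ls\sigma\|O\|\Big(t^{1/2}+\int_0^tz\Big).
\end{equation}
Now take $O=e_l$. By \eqref{comm}, $\|[e_l,\omega]\|_\hs\ls\sqrt M(\hbar\la l\ra)^{1/20}$. Then \eqref{E} and \eqref{star1} give
\[
\|\mathsf E_t(e_l)\|_*\prec\hbar^{-1/2}+\sigma(\hbar\la l\ra)^{1/20}.
\]
The spare powers of $\hbar$ absorb the loss, so that
\begin{equation}\label{Ystar}
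\|\sY_t(e_l)\|_*\ls\sigma\la l\ra^{1/20}\Big(1+\int_0^tz\Big).
\end{equation}

\textit{Step 2. The free part.} We claim that
\begin{equation}\label{free}
\|\sF_s^0(e_l)\|_*\ls\sigma\la l\ra,\qquad \|\partial_s\sF_s^0(e_l)\|_*\ls\sigma\la l\ra^2 .
\end{equation}
The first bound follows from \eqref{star1} and \eqref{comm}. For the second, note that
\[
\partial_s\sF_s^0(e_l)=i\sF_s^0\big(e_l(l\cdot p+\tfrac12\hbar|l|^2)\big),\qquad ue_lp\omega=(ue_l\omega)(p\omega)+ue_l(up\omega).
\]
By Lemmas \ref{l:prop} and \ref{l:mf}, both $ue_lp\omega$ and $\hbar ue_l\omega$ have operator norm $O(1)$ and trace norm $O(\sigma^2\la l\ra)$. The latter even has trace norm at most $\hbar M=\sigma^2$. Now apply \eqref{star1}.

\textit{Step 3. Closing the estimate.} We treat $\xi^-$; the argument for $\xi^+$ is the same with conjugate coefficients. In the notation of Lemma \ref{l:ov},
\[
\xi_t^-(e_k\vp_t)=-i\ep\int_0^t\!\!\int\hat V(l)\big\la\chi_{k,s}-\la\vp_t,e_k\vp_t\ra\vp_s,\ e_l\vp_s\big\ra\,\sF_s(e_{-l})\,dl\,ds .
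\]
Recall that $\int\nu_1|\hat\rho_B|\ls1$. Together with \eqref{ov2}, this shows first that $z$ is bounded for fixed $M$. By \eqref{Ystar} and \eqref{free}, it also shows that the term containing $\la\vp_t,e_k\vp_t\ra$ contributes $O(1+\int_0^tz)$ to $z(t)$.

In the other term we split $\sF_s=\sY_s+\sF_s^0$. By \eqref{Ystar} and the first part of \eqref{ov2}, $\sY_s$ contributes $O(1+\int_0^tz)$. For $\sF_s^0$ we use the identity
\[
\chi_{k,s}=i\partial_s(D\chi_{k,s})+D(1-\Phi_F)\chi_{k,s}
\]
and integrate by parts in $s$. When the derivative falls on $\sF_s^0$, the contribution is $O(1)$ by \eqref{free} and the second part of \eqref{ov2}. There remain the boundary terms, the term with $D(1-\Phi_F)$, and the term with $\partial_s\vp_s$. These are $O(1)$ by \eqref{free} and \eqref{ov1}, applied with $\phi=\vp_s$ or $\phi=\partial_s\vp_s$.

Hence $z(t)\ls1+\int_0^tz$, and so $z\ls1$. The bound on $\sY_t$ follows from \eqref{E} and \eqref{YE}.
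\end{proof}

By \eqref{star2} and \eqref{comm}, the proposition implies
\begin{equation}\label{cons}
|\la\sF_t(O),\Psi\ra|\ls\sigma\|O\|\|\Psi\|_*,\qquad \|\sF_t(e_l)\|\ls\sigma\min(\la l\ra,\hbar^{-1})^{1/2}.
\end{equation}

\subsection{The excited bosons}
Consider the $\mathscr H$-valued functions $\eta_t(y)=\J_tb_y$ and $G_t(y)=\sF_t(V_y)$. By \eqref{bduh}, $\eta=\sum_L\eta^L+\eta^\cR$, where $L$ is dyadic and
\[
\eta_t^L=-i\ep\int_0^tU_B(t,s)q_s\big(\vp_s\Pi_LG_s\big)ds,\qquad \eta_t^\cR=i\int_0^tU_B(t,s)q_s\J_s\cR_{(\cdot)}\,ds .
\]
Here $U_B$, $q$ and $\Pi_L$ act on the variable $y$. From \eqref{R} and \eqref{str},
\begin{equation}\label{etaR}
\|\eta^\cR\|_{L^\infty L^2}+\|\eta^\cR\|_{L^2L^4}\prec\hbar^{3/2}+\hbar^3\Lambda\ls\hbar .
\end{equation}

\begin{proposition}\label{p:eta}
Let $n_t(y)=\|c_y\psi_t\|^2$, and let $\chi_s=U_B(s,t)q_t\chi$ with $\|\chi\|_2\le1$. Then
\[
\la\N_B\ra_t\ls1,\qquad \int_0^T\|V*n_s\|_\infty ds\ls1,\qquad \int_0^t|\la\cR(\chi_s)\ra_s|\,ds\ls\hbar^2 .
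\]
\end{proposition}

\begin{proof}
By \eqref{cons} and Plancherel's theorem,
\begin{equation}\label{G}
\|\Pi_1G_s\|_{W^{2,\infty}}\ls\sigma,\qquad \|\Pi_LG_s\|_2\ls\sigma\min\big(1,(\hbar L)^{-1/2}\big)\quad\text{for }L\ge2 .
\end{equation}
Lemma \ref{l:mf} then gives $\|\eta^L\|_{L^2L^6}\ls1$ and $\|\eta^L\|_{X^2}\ls L^2$. Let $L\ge2$, and test $\eta^L_t$ against an $\mathscr H$-valued function $\phi$. With $\phi_s=U_B(s,t)q_t\phi$, Lemma \ref{l:bil} gives
\[
|\la\phi,\eta_t^L\ra|\le\ep\|\Pi_L(\bar\vp_s\phi_s)\|_{L^2L^2}\|\Pi_LG\|_{L^2L^2}\ls L^{-1/2}\|\phi\|_2 .
\]
By interpolation, for all $L\ge1$,
\[
\|\eta^L\|_{L^\infty L^2}\ls L^{-1/2},\qquad \|\eta^L\|_{L^2L^4}\ls L^{-1/8}.
\]
Thus $\|\eta\|_{L^\infty L^2}+\|\eta\|_{L^2L^4}\ls1$.

By \eqref{bc}, $n_t(y)=\|\eta_t(y)\|^2+N^{-1}\|\N_B^{1/2}c_y\psi_t\|^2$. The first summand has bounded integral, and its convolution with $V$ is at most $C(1+\|\eta_t\|_4^2)$. For the second summand, both quantities are $\prec\Lambda/N\ls\hbar^2$ by \eqref{hardy} and Lemma \ref{l:apriori}. This proves the first two claims.

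For the third, we write
\[
\la\cR(\chi_s)\ra_s=\la\cR'(\chi_s)\ra_s+g\la\sF_s(\Phi_B),\J_sb(\chi_s)\ra-g\int\big\la G_s(y),\overline{\chi_s(y)}\eta_s(y)\big\ra dy .
\]
The first term is $\prec\hbar^4$. By \eqref{cons} and \eqref{G}, the second term and the part $\Pi_1G$ of the third are $O(g\sigma)=O(\hbar^2)$. For dyadic $K\ge2$, H\"older's inequality with \eqref{str}, and Lemma \ref{l:bil}, give
\[
\|\Pi_K(\bar\chi\eta^L)\|_{L^1L^2}\ls\min(L^{-1/8},K^{-1/2}L^2)\le K^{-1/40}L^{-3/160}.
\]
Also $\|\bar\chi\eta^\cR\|_{L^1L^2}\ls\hbar^{1/2}$ by \eqref{etaR}. By \eqref{G}, the time integral of what remains is at most
\[
Cg\sigma\Big(\sum_{K,L}K^{-1/40}L^{-3/160}+\hbar^{1/2}\log(e/\hbar)\Big)\ls\hbar^2. \qedhere
\]
\end{proof}

\section{Coulomb Potentials III: Proof of Theorem \ref{thm2}}\label{s:proof}

Put $\Gamma=1+\hbar^{3/4}\Lambda$. We first show that $\delta_F+\delta_B\ls\Gamma$, and then that $\Gamma\ls1$. Define
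\[
\|O\|_{{\rm Lip},t}=\|O\|+\hbar^{-1}\big(\|[x,O]\|+\|[p,O]\|\big)+\sigma^{-2}\|[O,\omega_t]\|_\tr,
\]
\[
\alpha(t)=\sup_{s\le t}\ \sup_{\|O\|_{{\rm Lip},s}\le1}|\la F(O)\ra_s|,\qquad \beta(t)=\sup_{\|\chi\|_2\le1}|\la b(\chi)\ra_t| .
\]
By Lemma \ref{l:prop}, $\|O_s\|_{{\rm Lip},s}\ls\|O\|_{{\rm Lip},t}$. By \eqref{duh},
\begin{equation}\label{mean}
\la F(O)\ra_t=i\sum_{j=1}^4\int_0^t\la\cL_j(O_s)\ra_s\,ds .
\end{equation}

\textit{Step 1. The covariance.} The part of $\la\cL_2(O)\ra_s$ that contains $b_y$ equals
\[
\ep\int\hat V(k)\big\la\sF_s([e_k,O]^*),\xi_s^-(e_k\vp_s)\big\ra dk+\ep\int\overline{\vp_s(y)}\big\la\sF_s([V_y,O]^*),\eta_s^\cR(y)\big\ra dy .
\]
The part that contains $b_y^*$ is the complex conjugate of this expression with $-O^*$ in place of $O$. For the first integral we use \eqref{cons} and Proposition \ref{p:resp}. For the second we use \eqref{fam}, \eqref{S2} and \eqref{etaR}. For every $\delta>0$, this gives
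\begin{equation}\label{L2}
|\la\cL_2(O)\ra_s|\le C\sup_k\frac{\|[e_k,O]\|}{\la k\ra}+C_\delta\hbar^{-\delta}\big(\|O\|+\hbar\|[O,\omega_s]\|_\hs\big)(\hbar^{3/2}+\hbar^3\Lambda).
\end{equation}

\textit{Step 2. The bosons.} Let $\|O\|_{{\rm Lip},s}\ls1$. Then $\|[e_k,O]\|\ls\hbar|k|$, $\|[O,\omega_s]\|_\hs\ls\sigma$ and $\|\varrho_O\|_1\ls\sigma^2$. From \eqref{w}, \eqref{L4}, \eqref{L2} and $\la\N_B\ra_s\ls1$ we get
\[
|\la\cL_1\ra_s|\ls\hbar^{-1}\beta(s),\qquad |\la\cL_2\ra_s|+|\la\cL_4\ra_s|\ls\hbar\Gamma,\qquad |\la\cL_3\ra_s|\ls\hbar(1+\|V*n_s\|_\infty).
\]
So \eqref{mean} and Proposition \ref{p:eta} give
\[
\alpha(t)\ls\hbar\Gamma+\hbar^{-1}\int_0^t\beta .
\]
Next we pair the first line of \eqref{bduh} with $\psi_0$. By Lemma \ref{l:ol}, $\|h_s\|_{{\rm Lip},s}\ls1+\|\chi_s\|_4$, whose time integral is bounded by \eqref{str}. With Proposition \ref{p:eta}, this gives
\[
\beta(t)\ls\hbar\alpha(t)+\hbar^2 .
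\]
Gr\"onwall's inequality yields $\beta\ls\hbar^2\Gamma$. Hence
\[
\delta_B(t)\le2\sqrt N\beta(t)+2\la\N_B\ra_t\ls\Gamma .
\]

\textit{Step 3. The fermions.} Now assume only that $\|O\|\le1$, so that $\|[O,\omega_s]\|_\hs\ls\hbar^{-3/2}$. The same estimates give
\[
|\la\cL_1\ra_s|\ls\ep M\beta(s)\ls\Gamma,\qquad |\la\cL_2\ra_s|+|\la\cL_4\ra_s|\ls\Gamma,\qquad |\la\cL_3\ra_s|\ls gM\la\N_B\ra_s\ls1 .
\]
By \eqref{mean}, $\delta_F(t)\ls\Gamma$.

\textit{Step 4. Conservation of energy.} Both $\la H\ra_t$ and $E$ are constant, and all centered terms in \eqref{dec} have expectation zero at $t=0$. Therefore
\[
\la F(h_F)\ra_t+\la B(h_B)\ra_t+\la W\ra_t=0 .
\]
By Lemma \ref{l:mf}, $\|h_F-\frac1{2\hbar}up^2u\|\ls\hbar^{-1}$ and $\|h_B-\frac12q(1-\Delta)q\|\ls1$. Moreover, $F(up^2u)\ge0$. Using \eqref{Wb}, we deduce
\[
\la\K\ra_t\ls\hbar^{-1}\delta_F(t)+\delta_B(t)+|\la W\ra_t|\ls\hbar^{-1}\Gamma .
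\]
Thus $\Lambda^2\ls\hbar^{-1}+\hbar^{-1/4}\Lambda$. This forces $\Lambda\ls\hbar^{-1/2}$, and hence $\Gamma\ls1$. Together with Appendix \ref{app}, this proves the theorem. \qed

\section{Optimality: Proof of Theorem \ref{thm3}}\label{s:low}

We show that the fermionic momentum becomes correlated with one bosonic mode. Take $T=1$, and put
\[
\chi_0=q_0(\partial_1\Phi_F(0))\vp_0,\qquad \chi_s=U_B(s,0)\chi_0,\qquad a_s=\bar\chi_s\vp_s,\qquad h_s=V*a_s .
\]
The function $a_0$ is real, and $\|\chi_s\|_{H^1}\ls1$ by \eqref{mult}. Let $O_0=u_0p_1\omega_0$ and $O_t=U_F(t,0)O_0U_F(0,t)$. Then $O_t=u_tO_t\omega_t$, $\|O_t\|\ls1$ and $\|O_t\|_\hs\ls\sigma$. Consider
\[
I(t)=\la F(O_t^*)b(\chi_t)\ra_t=\la\sF_t(O_t),\J_tb(\chi_t)\ra .
\]

\textit{Step 1. Upper bound on $I$.} By Theorem \ref{thm2}, $\la\N_F\ra_t\le\delta_F(t)\ls1$ and $\la\N_B\ra_t\le\delta_B(t)\ls1$. The two factors in $I$ commute, so either one can be moved to the left of the scalar product. By \eqref{pair} and \eqref{bc},
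\begin{equation}\label{Iup}
|I(t)|^2\ls\sigma^2\min\{\la\N_F\ra_t,\la\N_B\ra_t\}\le\sigma^2\min\{\delta_F(t),\delta_B(t)\}.
\end{equation}

\textit{Step 2. Short time expansion.} We have $\|\chi_s-\chi_0\|_2+\|\vp_s-\vp_0\|_2\ls s^{1/2}$. Hence $\|a_s-a_0\|_1\ls s^{1/2}$. As $\|a_s\|_6\ls1$, interpolation gives $\|a_s-a_0\|_4\ls s^{1/20}$. By Lemma \ref{l:ol} and \eqref{star1},
\[
\|\sF_s^0(h_s-h_0)\|\ls\sigma s^{1/20}.
\]
By \eqref{free}, $\|\sF_s^0(e_l)-\sF_0(e_l)\|\ls\sigma s^{1/4}\la l\ra^{5/4}$. Since $a_0$ is bounded in $L^1\cap H^1$, we have $\int\nu_{5/4}|\hat a_0|\ls1$. So
\[
\|\sF_s^0(h_0)-\sF_0(h_0)\|\ls\sigma s^{1/4}.
\]
Now let $\hbar^{1/2}\le t\le1$. The last two bounds, Proposition \ref{p:resp}, \eqref{R} and \eqref{bduh} give
\[
\|\J_tb(\chi_t)+i\ep t\,\sF_0(h_0)\|\ls t^{21/20},\qquad \|\sF_t(O_t)-\sF_0(O_0)\|\ls\sigma t^{1/2}.
\]
Therefore $|I(t)|\ge\ep t\,|\tr(\omega_0p_1u_0h_0\omega_0)|-C\sigma t^{21/20}$.

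\textit{Step 3. The leading term.} Since $h_0$ is real and $V$ is even,
\[
2\big|\operatorname{Im}\tr(\omega_0p_1u_0h_0\omega_0)\big|=\big|\tr([p_1,h_0]\omega_0)\big|=\sigma^2\Big|\int a_0\,\partial_1\Phi_F(0)\Big|=\sigma^2\theta^2 .
\]
So $|I(t)|\ge\sigma t(\theta^2/2-Ct^{1/20})$. For small $t_0$, comparison with \eqref{Iup} proves the claim. Appendix \ref{app} transfers it to the original potential. \qed

\section{Quantum Optimal Transportation: Proof of Corollary \ref{cor}}\label{s:ot}

We use the couplings of Golse and Paul \cite{GP}, as was done for regular potentials in \cite{CMP}. Let $\hat z=(x,p)$. A coupling of $f$ and $\omega/M$ is a family of operators $Q(z)\ge0$ with $\tr\,Q(z)=f(z)$ and $\int Q\,dz=\omega/M$. Its cost is $\mathcal E=\int\tr(|z-\hat z|^2Q(z))dz$. The position density and the Husimi function of $Q(z)$ define classical couplings, so that
\begin{equation}\label{W2}
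W_2(\rho_f,\rho_F)^2\le\mathcal E,\qquad W_2(f,\widetilde W[\omega])^2\le\mathcal E+3\hbar .
\end{equation}

\textit{Step 1. The initial coupling.} A similar construction appears in \cite{La}. The operators $M^{-1}(2\pi\hbar)^{-3}\omega_0|z\ra\la z|\omega_0$ couple $\widetilde W[\omega_0]$ and $\omega_0/M$. Write
\[
(\hat z-z)\omega_0|z\ra=[\hat z,\omega_0]|z\ra+\omega_0(\hat z-z)|z\ra .
\]
The vectors $(\hat z-z)|z\ra$ are phase space translates of $\hat z|0\ra$, which has squared norm $3\hbar$. By the resolution of the identity, the cost is at most $2M^{-1}\|[\hat z,\omega_0]\|_\hs^2+6\hbar$. This is $O(\hbar)$, because $[\hat z,\omega_0]$ has bounded operator norm and trace norm $O(M\hbar)$. Gluing with an optimal classical plan, we obtain a coupling $Q_0$ of $f_0$ and $\omega_0/M$ with
\[
\mathcal E(0)\ls W_2(f_0,\widetilde W[\omega_0])^2+\hbar .
\]

\textit{Step 2. Propagation.} Transport $Q_0$ along the characteristics of \eqref{VH} and conjugate it by $U_F(t,0)$. This gives a coupling of $f_t$ and $\omega_t/M$. By Lemma \ref{l:mf}, $\nabla\Phi_B$ is Lipschitz. The Newton and Heisenberg equations therefore give
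\[
\partial_t\mathcal E\ls\mathcal E+\int\big|\nabla V*(|\vp|^2-|\phi|^2)\big|^2\rho_f\,dx .
\]
The classical force is bounded, so the velocity support of $f_t$ stays bounded and $\rho_f\ls1$. Convolution with $\nabla V$ maps $L^1\cap L^2$ to $L^2+L^\infty$, and $\vp,\phi$ are bounded in $L^2\cap L^\infty$. Hence the last integral is $O(\|\vp-\phi\|_2^2)$.

Loeper's inequality \cite{Lo} states that probability densities $\rho,\rho'$ satisfy
\[
\|\nabla\Delta^{-1}(\rho-\rho')\|_2\le\max(\|\rho\|_\infty,\|\rho'\|_\infty)^{1/2}W_2(\rho,\rho').
\]
Combine it with Sobolev's inequality, \eqref{W2} and the Lipschitz continuity of $V_{\rm low}$. This shows that $V*(\rho_F-\rho_f)$ is $O(\mathcal E^{1/2})$ in $L^6+L^\infty$. Thus
\[
\partial_t\|\vp-\phi\|_2\le\|(V*(\rho_F-\rho_f))\vp\|_2\ls\mathcal E^{1/2}.
\]
Gr\"onwall's inequality gives $\mathcal E(t)+\|\vp_t-\phi_t\|_2^2\ls\mathcal E(0)$. We conclude with \eqref{W2} and Theorem \ref{thm2}, since $\|\widetilde W[\gamma_F]-\widetilde W[\omega]\|_1\le\delta_F/M$. \qed

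\appendix
\section{Well-Posedness and Removal of the Mollification}\label{app}

Fix $M$ and $N$, and let $\hat V^{(n)}=\hat Ve^{-|k|^2/n}$. The potential $V^{(n)}$ is smooth with bounded derivatives. So the corresponding system \eqref{HH} has a global solution, which preserves Sobolev regularity and energy. Also $V^{(n)}\to V$ in $L^2+L^\infty$.

By \eqref{hardy} and the Kato-Rellich theorem, $H$ is self-adjoint on $H^2$. On this domain $H^{(n)}\Psi\to H\Psi$. Hence $\psi_t^{(n)}\to\psi_t$, and the density matrices converge in trace norm.

By Lemma \ref{l:mf}, $\vp^{(n)}$ and the orbitals of $\omega^{(n)}$ are bounded in $L^\infty H^2$, uniformly in $n$. On bounded subsets of $H^2$ we have $\|(V^{(n)}-V)*|\phi|^2\|_\infty\to0$ uniformly. By \eqref{hardy},
\[
\|V*(|\phi|^2-|\phi'|^2)\|_\infty\ls(\|\phi\|_{H^1}+\|\phi'\|_{H^1})\|\phi-\phi'\|_2 .
\]
Gr\"onwall's inequality now shows that $\vp^{(n)}$ and the orbitals are Cauchy sequences in $C([0,T];L^2)$. Their limit solves \eqref{HH}, and by the same estimate it is the only solution with $\vp$ and all orbitals in $L^\infty H^1$. The uniform bounds on $\|\vp\|_{H^2}$ and $\|\rho_F\|_\infty$ pass to the limit. Finally, $\delta_F(t)$, $\delta_B(t)$ and $\theta$ converge as $n\to\infty$. So the estimates of Sections \ref{s:proof} and \ref{s:low} hold for $V$ itself.

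\begin{thebibliography}{99}
\bibitem{BPSS} N. Benedikter, M. Porta, C. Saffirio, B. Schlein, \emph{From the Hartree dynamics to the Vlasov equation}, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{BPS} N. Benedikter, M. Porta, B. Schlein, \emph{Mean-field evolution of fermionic systems}, Comm. Math. Phys. 331 (2014).
\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998).
\bibitem{CL} E. C\'ardenas, L. Lafleche, \emph{Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials}, arXiv:2501.01381.
\bibitem{CMP} E. C\'ardenas, J. K. Miller, N. Pavlovi\'c, \emph{On the effective dynamics of Bose-Fermi mixtures}, Ars Inven. Anal. (2025), Paper No. 5; arXiv:2309.04638.
\bibitem{Ca1} K. Cavanagh, \emph{Global existence and time decay for the Vlasov-Hartree system}, arXiv:2607.04444.
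\bibitem{Ca2} K. Cavanagh, \emph{Modified scattering for semiclassical Bose-Fermi mixtures}, arXiv:2609.06143.
\bibitem{CLS} L. Chen, J. O. Lee, B. Schlein, \emph{Rate of convergence towards Hartree dynamics}, J. Stat. Phys. 144 (2011).
\bibitem{ChLS} J. J. Chong, L. Lafleche, C. Saffirio, \emph{From many-body quantum dynamics to the Hartree-Fock and Vlasov equations with singular potentials}, arXiv:2103.10946.
\bibitem{EESY} A. Elgart, L. Erd\H os, B. Schlein, H.-T. Yau, \emph{Nonlinear Hartree equation as the mean field limit of weakly coupled fermions}, J. Math. Pures Appl. 83 (2004).
\bibitem{FM} S. Fournais, S. Mikkelsen, \emph{An optimal semiclassical bound on certain commutators}, arXiv:1912.08467.
\bibitem{GP} F. Golse, T. Paul, \emph{The Schr\"odinger equation in the mean-field and semiclassical regime}, Arch. Ration. Mech. Anal. 223 (2017).
\bibitem{HX} W. Huang, M. Xie, \emph{Long-time dynamics of Vlasov-Hartree systems across the Coulomb threshold}, arXiv:2608.04402.
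\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{La} L. Lafleche, \emph{Quantum optimal transport and weak topologies}, preprint (2023).
\bibitem{LS} L. Lafleche, C. Saffirio, \emph{Strong semiclassical limit from Hartree and Hartree-Fock to Vlasov-Poisson equation}, arXiv:2003.02926.
\bibitem{LP} N. Leopold, S. Petrat, \emph{Mean-field dynamics for the Nelson model with fermions}, arXiv:1807.06781.
\bibitem{LNS} M. Lewin, P. T. Nam, B. Schlein, \emph{Fluctuations around Hartree states in the mean-field regime}, Amer. J. Math. 137 (2015).
\bibitem{Lo} G. Loeper, \emph{Uniqueness of the solution to the Vlasov-Poisson system with bounded density}, J. Math. Pures Appl. 86 (2006).
\bibitem{Pi} P. Pickl, \emph{A simple derivation of mean field limits for quantum systems}, Lett. Math. Phys. 97 (2011).
\bibitem{PRSS} M. Porta, S. Rademacher, C. Saffirio, B. Schlein, \emph{Mean field evolution of fermions with Coulomb interaction}, arXiv:1608.05268.
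\bibitem{RS} I. Rodnianski, B. Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys. 291 (2009).
\end{thebibliography}

\end{document}
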